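\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{assu}[theo]{Assumption}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\def\Rr{\mathbb{R}}
\def\p{\partial}
\def\na{\nabla}
\def\eps{\varepsilon}
\def\bs{\bar s}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\title[The two-phase Muskat problem]{Global well-posedness for the two-phase Muskat problem in transverse flow equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study two Darcy fluids in a long channel, in Otto's relaxed formulation of the Muskat problem and in the limit of transverse flow equilibrium. The viscosities, the densities and the injection rate are arbitrary, and the interface may be overturned or Rayleigh--Taylor unstable. For data of any size whose cross-sectional average is unstably stratified and mildly regular, we prove that there is a unique global entropy solution, that it obeys a comparison principle, and that it approaches Otto's mixing profile at an explicit rate. In an unbounded medium, global well-posedness holds for all Lipschitz data. The cumulative saturation turns out to solve a nonconvex Hamilton--Jacobi equation, and Kruzhkov's entropy inequalities are equivalent to a maximum principle along a one-parameter family of characteristics.
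\end{abstract}

\maketitle

\section{Introduction}

The Muskat problem describes the interface between two incompressible fluids in a porous medium. Its classical solutions need not last, and a basic question is whether large solutions can be continued for all time in a unique way. When one phase is vacuum the answer is positive. Dong, Gancedo and Nguyen \cite{DGN2,DGN3} showed that every periodic Lipschitz graph launches a unique global solution in two and three dimensions, and further global theories were developed in \cite{AK,STT}. These results rest on a comparison principle for the height of the interface.

With two fluids that principle is lost. A stable graph can overturn \cite{CCFGL} and then cease to be smooth \cite{CCFG}, and in the Rayleigh--Taylor unstable regime the contour equation is ill-posed \cite{SCH}. Convex integration continues the flow as a mixing solution, but in infinitely many ways \cite{Sz,CCF,CFM,LM}. Otto \cite{Otto} proposed a selection rule: allow mixtures, and impose entropy inequalities on the resulting nonlocal conservation law. For equal viscosities, Castro, Faraco and Gebhard \cite{CFG} constructed local-in-time entropy solutions from analytic unstable graphs. They point out that there is no general existence theory for this law, and they pose uniqueness as an open question.

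In this paper we prove global existence and uniqueness in the regime of \emph{transverse flow equilibrium}, also called vertical equilibrium. It is the standard reduction of Darcy flow when the structures are much longer than they are wide, or when the transverse permeability is large \cite{Yortsos,AR1}. Menon and Otto \cite{MO} used a version with diffusion to study miscible fingering, and Armiti-Juber and Rohde \cite{AR2} constructed weak solutions of a Brinkman regularization. We know of no earlier well-posedness theorem for the unregularized model with discontinuous data.

Let $(x,z)\in(0,1)\times\Rr$, and let $s\in[0,1]$ be the volume fraction of fluid $1$. The fluids have viscosities $\mu_1,\mu_2>0$ and densities $\rho_1,\rho_2$. The relaxed Muskat problem is
\begin{equation}\label{law}
\p_ts+\dv\big(f(s)u+g(s)e_z\big)=0,\qquad \dv u=0,
\end{equation}
\begin{equation}\label{Darcy}
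u=-\frac{s}{\mu_1}(\na p+\rho_1e_z)-\frac{1-s}{\mu_2}(\na p+\rho_2e_z),
\end{equation}
where
\[
m(s)=\mu_2s+\mu_1(1-s),\qquad f(s)=\frac{\mu_2s}{m(s)},\qquad g(s)=(\rho_2-\rho_1)\frac{s(1-s)}{m(s)}.
\]
The walls are impermeable and the total flux through a cross-section is a given constant $U$. For $s$ with values in $\{0,1\}$ this is the usual two-phase Muskat problem.

In transverse flow equilibrium the horizontal component of \eqref{Darcy} is replaced by $\p_xp=0$. We introduce the average and the \emph{potential} of $s$,
\[
\bs(z,t)=\int_0^1s\,dx,\qquad \psi(x,z,t)=\int_0^x(s-\bs)\,dx'.
\]
Eliminating $\p_zp$ by means of the flux condition gives $u=(w,v)$ with
\begin{equation}\label{TFE}
v=U+\gamma(\bs)(s-\bs),\qquad w=-\p_z\big(\gamma(\bs)\psi\big),\qquad \gamma(r)=\frac{\gamma_0}{m(r)},
\end{equation}
where $\gamma_0=(\mu_2-\mu_1)U+\rho_2-\rho_1$. The same equations govern axisymmetric flow in a three-dimensional pipe, with $x$ the area of a concentric disc. If $\gamma_0=0$ the motion is a translation. Otherwise we label the fluids so that $\gamma_0<0$. Then the unstable arrangement is the one with fluid $1$ on top.

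\begin{defi}\label{def:sol}
Let $s_0$ have average $r_0$ and potential $\psi_0$. A function $s$ with values in $[0,1]$ is an entropy solution of \eqref{law}, \eqref{TFE} with datum $s_0$ if the following hold.
\begin{itemize}
\item $\bs$ and $\psi$ are bounded and Lipschitz on $\{\tau\le t\le T\}$ for all $0<\tau<T$, and converge uniformly to $r_0$ and $\psi_0$ as $t\to0$.
\item For all $k\in[0,1]$, and for nonnegative test functions that need not vanish on the walls,
\begin{equation}\label{entropy}
\p_t|s-k|+\dv\Big(\sgn(s-k)\big[(f(s)-f(k))u+(g(s)-g(k))e_z\big]\Big)\le0\quad\text{for }t>0.
\end{equation}
\end{itemize}
\end{defi}

The cases $k=0,1$ of \eqref{entropy} together give \eqref{law}. Across a smooth interface between the pure fluids, \eqref{entropy} is the Rayleigh--Taylor condition; see Remark \ref{rema:RT}.

\begin{assu}\label{assu}
The function $s_0$ is measurable with values in $[0,1]$, and $\psi_0$ is uniformly continuous. The average $r_0$ is continuous, nondecreasing, and constant near each of $\pm\infty$. On the open set $\{0<r_0<1\}$ it is $C^2$ and satisfies
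\[
r_0(1-r_0)|r_0''|\le C(1+r_0')^3.
\]
\end{assu}

There is no size restriction and no sign condition on the interface. Examples include $s_0=\mathbf 1_{\{z>h_0(x)\}}$ with $h_0=a\cos(N\pi x)$ for any $a\neq0$ and integer $N\ge1$, and every measurable graph whose increasing rearrangement is $C^2$ on $[0,1]$ with positive derivative in $(0,1)$. Overturned and disconnected configurations are allowed.

\begin{theo}\label{theo:main}
Under Assumption \ref{assu}, the problem \eqref{law}, \eqref{TFE} has a unique entropy solution, defined for all $t>0$. Two solutions whose data have the same average satisfy the comparison principle
\begin{equation}\label{comparison}
\sup\big(\psi^1(t)-\psi^2(t)\big)\le\sup\big(\psi^1_0-\psi^2_0\big)\qquad\forall t>0.
\end{equation}
In particular, the evolution of the potential preserves order and is a contraction in $L^\infty$.
\end{theo}

The theorem contains a smoothing effect: the cross-flow $w$ is bounded for positive times, although $\p_z\psi_0$ need not be a function. Our second result describes the long time behavior. Let $F=Uf+g$, which is strictly convex, and let $\omega=F''(r_0)r_0'$.

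\begin{theo}\label{theo:decay}
Let $s$ be the solution in Theorem \ref{theo:main}. If $0<r_0(\zeta)<1$ and $z=\zeta+tF'(r_0(\zeta))$, then $\bs(z,t)=r_0(\zeta)$ and
\begin{equation}\label{decay}
\int_0^1|s(x,z,t)-\bs(z,t)|\,dx\le\frac{2r_0(\zeta)(1-r_0(\zeta))}{\sqrt{1+t\omega(\zeta)}}.
\end{equation}
Suppose that $r_0=0$ for $z\le0$ and $r_0=1$ for $z\ge\ell$. Let $s_*$ be Otto's mixing profile, that is, the rarefaction wave of $\p_ts_*+\p_zF(s_*)=0$ from $\mathbf 1_{\{z>0\}}$. Then
\begin{equation}\label{attractor}
\|s(t)-s_*(t)\|_{L^1((0,1)\times\Rr)}\le\ell+\tfrac12\sqrt{\ell^2+\ell t\,(F'(1)-F'(0))}.
\end{equation}
\end{theo}

The mixing zone has length proportional to $t$. Thus fingers of any initial size are forgotten, in the strong topology, at the relative rate $t^{-1/2}$.

When the medium is unbounded in the transverse direction, no condition on the stratification is needed. We then take $x\in(0,\infty)$, where $x=0$ is a wall or a plane or axis of symmetry. The average $\bs$ is replaced everywhere, including Definition \ref{def:sol}, by a constant $r\in[0,1]$, the saturation of the ambient fluid.

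\begin{theo}\label{theo:unconfined}
In the unbounded medium, let $0\le s_0\le1$ have a bounded Lipschitz potential. Then there is a unique global entropy solution. It satisfies \eqref{comparison} and $\|\p_z\psi(t)\|_{L^\infty}\le\|\p_z\psi_0\|_{L^\infty}$.
\end{theo}

This applies to $s_0=\mathbf 1_{\{x<h_0(z)\}}$ for every bounded Lipschitz $h_0\ge0$, whichever parts of the interface are unstable. In Appendix \ref{app} we show, for equal viscosities and smooth data, that the solution in Theorem \ref{theo:main} is a limit of solutions of the full Darcy system with small diffusion.

We state plainly what is not proved. Uniqueness for the full system \eqref{law}--\eqref{Darcy}, which is the question raised in \cite{CFG}, is not settled here. Also, Assumption \ref{assu} excludes stably stratified averages, which form shocks. It excludes most graphs with local extrema at intermediate heights as well, since $r_0$ is then not $C^2$.

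\subsection{Challenges with two fluids and main ideas}
The cross-flow $w$ is a nonlocal function of $\p_zs$, and it is at best bounded. Kruzhkov's doubling argument \cite{Kr} therefore does not compare two solutions. Our starting point is that $\psi$ satisfies a local equation. For $\mu_1=\mu_2=1$, $U=0$ and $\gamma_0=-1$ it reads
\[
\p_t\psi+(\p_x\psi+2\bs-1)\,\p_z\psi+(\p_z\bs)\,\psi=0,
\]
where $\bs$ solves Burgers' equation. The Hamiltonian is nonconvex and the coefficient $\p_z\bs$ can be discontinuous. The main task is to see how \eqref{entropy} selects among the almost everywhere solutions of this equation.

For each $k$, the vertical entropy flux in \eqref{entropy} is $|s-k|$ times a speed that does not depend on $x$. Along the trajectories of this speed, the function
\[
X_k=x+\frac{\psi}{\bs-k}
\]
solves a transport equation in the single variable $x$. We prove that \eqref{entropy} holds if and only if each value of $X_k$ was already attained nearby at earlier times. This \emph{tracing property} is stable under uniform convergence, so existence needs no strong compactness of $s$. It also gives \eqref{comparison}. At a contact point two potentials have the same slope, hence the same $k$, and they can be followed back along the same trajectory. No doubling in $(z,t)$ is required.

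The equivalence of entropy and viscosity solutions in one space dimension is classical \cite{KR}. Our counting of level crossings is in the spirit of Matano's lap number \cite{Matano}, and the penalization in $x$ is that of Crandall and Lions \cite{CL}. The overall plan of combining vanishing viscosity with a comparison principle follows \cite{DGN2,DGN3}.

\subsection{Organization of the paper}
Section \ref{sec:reform} derives the equations for $\bs$, $\psi$ and $X_k$. Section \ref{sec:trace} characterizes entropy solutions and proves the comparison principle. Section \ref{sec:reg} contains the estimates for a regularized problem, and Section \ref{sec:proof} the proofs of the theorems. Appendix \ref{app} treats the limit from Darcy's law.

\section{Reformulations}\label{sec:reform}

Fix a compact interval $\mathcal I$ that contains $[0,1]$ in its interior and on which $m>0$. Set
\[
c(k,r)=U+\gamma(r)\big(1-r-f(k)\big).
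\]

\begin{lemm}\label{lemm:alg}
Let $s,k,r\in\mathcal I$ and $v=U+\gamma(r)(s-r)$. Then
\begin{equation}\label{flux}
(f(s)-f(k))v+g(s)-g(k)=c(k,r)(s-k),\qquad F(r)-F(k)=c(k,r)(r-k).
\end{equation}
Moreover $F''$, $\p_1c$ and $\p_2c$ are positive, and $\p_2c(r,r)=\frac12F''(r)$.
\end{lemm}

\begin{proof}
A direct computation gives $F(s)=Us+\gamma(s)s(1-s)$ and $F''=-2\gamma_0\mu_1\mu_2/m^3>0$. Since $(1-s)m(r)+\mu_2(s-r)=(1-r)m(s)$, we have
\[
f(s)v+g(s)=F(s)+f(s)\gamma(r)(s-r)=s\,c(0,r).
\]
Hence the left side of the first identity is affine in $s$, has slope $c(0,r)-f(k)\gamma(r)=c(k,r)$, and vanishes at $s=k$. The second identity is the case $s=r$. It shows that $c(k,r)=\int_0^1F'(k+\sigma(r-k))\,d\sigma$, which gives the remaining claims.
\end{proof}

We extend $s$ evenly and $\psi$ oddly across the walls, and work on $\Rr^2$. In the channel these extensions are $2$-periodic in $x$. Write
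\[
c_k=c(k,\bs),\qquad q_k=\bs-k,\qquad a_k=w\,\frac{f(s)-f(k)}{s-k},
\]
with $a_k=0$ where $s=k$. Since $f$ is increasing, \eqref{entropy} becomes
\begin{equation}\label{entropy2}
\p_t|s-k|+\p_x\big(a_k|s-k|\big)+\p_z\big(c_k|s-k|\big)\le0.
\end{equation}
Likewise, since $\dv u=0$, equation \eqref{law} becomes
\begin{equation}\label{law2}
\p_t(s-k)+\p_x\big(a_k(s-k)\big)+\p_z\big(c_k(s-k)\big)=0.
\end{equation}

Averaging \eqref{law2} in $x$ gives
\begin{equation}\label{BL}
\p_tq_k+\p_z(c_kq_k)=0,\qquad\text{that is,}\qquad\p_t\bs+\p_zF(\bs)=0.
\end{equation}
In the unbounded medium \eqref{BL} is trivial. A locally Lipschitz solution of \eqref{BL} is an entropy solution. By Kruzhkov's uniqueness theorem \cite{Kr} and the monotonicity of $r_0$, it is therefore given by
\begin{equation}\label{char}
\bs(z,t)=r_0(\zeta),\qquad z=\zeta+tF'(r_0(\zeta)).
\end{equation}
Thus $\bs$ is determined by $r_0$, is nondecreasing in $z$, and has Lipschitz constant at most $C/t$ in $z$. Where $r_0$ is $C^2$,
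\begin{equation}\label{derivs}
\p_z\bs=\frac{r_0'}{1+t\omega},\qquad\p_z^2\bs=\frac{r_0''-tF'''(r_0)(r_0')^3}{(1+t\omega)^3}.
\end{equation}
As $\omega\ge r_0'\min F''$, Assumption \ref{assu} implies
\begin{equation}\label{meanbound}
|\p_z\bs|+\bs(1-\bs)|\p_z^2\bs|\le C(\tau,T)\qquad\text{on }\{0<\bs<1,\ \tau\le t\le T\}.
\end{equation}

Next subtract \eqref{BL} from \eqref{law2}. We find that the left side of
\begin{equation}\label{Ek}
\p_t\psi+\p_z(c_k\psi)+(f(s)-f(k))\,w=0
\end{equation}
is independent of $x$. It is also odd in $x$, so \eqref{Ek} holds almost everywhere. By the formulas for $c$ and $w$, the left side of \eqref{Ek} does not depend on $k$. Choosing $k=s$ pointwise gives the Hamilton--Jacobi equation
\begin{equation}\label{HJ}
\p_t\psi+c(\bs+\p_x\psi,\bs)\,\p_z\psi+\p_2c(\bs+\p_x\psi,\bs)\,(\p_z\bs)\,\psi=0.
\end{equation}
On the set $\{q_k\ne0\}$ define $X_k=x+\psi/q_k$. By \eqref{BL},
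\begin{equation}\label{Xid}
q_k\,\p_xX_k=s-k,\qquad q_k\,(\p_t+c_k\p_z)X_k=\p_t\psi+\p_z(c_k\psi).
\end{equation}
Hence on this set \eqref{Ek} is equivalent to
\begin{equation}\label{transport}
(\p_t+c_k\p_z+a_k\p_x)X_k=0.
\end{equation}

A \emph{$k$-line} is a solution of $\dot Z=c_k(Z,t)$ for $t>0$. Since $c_k$ is Lipschitz on $\{\tau\le t\le T\}$, the $k$-lines form a bi-Lipschitz flow there.

\begin{lemm}\label{lemm:line}
Along a $k$-line, $q_k$ either vanishes identically or never vanishes, and $|q_k|$ is nonincreasing.
\end{lemm}

\begin{proof}
Let $q(t)=q_k(Z(t),t)$ and $r=\bs(Z(t),t)$. By \eqref{char}, $r=\bs(Z(t)+hF'(r),t+h)$. Therefore
\[
q(t+h)-q(t)=\sigma_h\big(Z(t+h)-Z(t)-hF'(r)\big),
\]
where $\sigma_h\in[0,C]$ is a difference quotient of $\bs(\cdot,t+h)$. Differentiating the second identity in \eqref{flux} gives $c(k,r)-F'(r)=-\p_2c(k,r)\,q(t)$. Hence $\dot q=-\beta q$ almost everywhere, with $\beta\ge0$ locally bounded.
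\end{proof}

\begin{rema}\label{rema:RT}
Suppose that a smooth curve $x=h(z,t)$ separates fluid $1$, on the left, from fluid $2$. Let $w_1,w_2$ be the traces of $w$. The jump relations are $\p_th+c_0\p_zh=w_1$ and $\p_th+c_1\p_zh=w_2$. Since $c_k=(1-f(k))c_0+f(k)c_1$, the singular part of the left side of \eqref{entropy2} equals
\[
\frac{2k(1-k)}{m(k)}\,(\mu_2w_2-\mu_1w_1)\,\delta(x-h).
\]
By Darcy's law, $-\mu_iw_i$ is the transverse pressure gradient in fluid $i$. So \eqref{entropy} holds exactly when this gradient does not decrease across the interface, which is the Rayleigh--Taylor condition.
\end{rema}

\section{Entropy solutions and the comparison principle}\label{sec:trace}

In this section $\bs$ is a fixed solution of the form \eqref{char}, or a constant. We call $\psi$ \emph{admissible} if it has the symmetries of Section \ref{sec:reform}, is bounded and Lipschitz on each set $\{\tau\le t\le T\}$, and $s=\bs+\p_x\psi$ takes values in $[0,1]$.

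\begin{defi}\label{def:trace}
An admissible $\psi$ has the tracing property if for all $0<\tau<T$ there is a constant $A$ with the following property. For every $k\in[0,1]$, every $k$-line $Z$ on which $q_k\ne0$, all $\tau\le t'<t\le T$ and all $x\in\Rr$, there is $x'$ such that
\begin{equation}\label{trace}
|x'-x|\le A(t-t'),\qquad X_k(x',Z(t'),t')=X_k(x,Z(t),t).
\end{equation}
\end{defi}

By the intermediate value theorem, \eqref{trace} says that $X_k(x,Z(t),t)$ lies between the minimum and the maximum of $X_k(\cdot,Z(t'),t')$ on $\{|x'-x|\le A(t-t')\}$.

\subsection{A lemma in one dimension}

\begin{lemm}\label{lemm:1D}
Let $X$ be locally Lipschitz on $\Rr\times[\tau,T]$. Assume that for all $x$ and $t'<t$ there is $x'$ with $|x'-x|\le A(t-t')$ and $X(x',t')=X(x,t)$.
\begin{enumerate}
\item[(i)] For $t'<t$ one can choose $x'=\pi(x)$ so that $\pi(x_1)<\pi(x_2)$ whenever $x_1<x_2$ and $X(\cdot,t)$ is not constant on $[x_1,x_2]$.
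\item[(ii)] For every nonnegative $\varphi\in C^1_c(\Rr\times(\tau,T))$,
\[
\iint|\p_xX|\,\p_t\varphi-\sgn(\p_xX)\,\p_tX\,\p_x\varphi\;dx\,dt\ge0.
\]
\item[(iii)] If $X-x$ is $2$-periodic in $x$, then $\int_0^2|\p_xX|\,dx$ is nonincreasing in $t$.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) Apply the hypothesis successively on finer and finer partitions of $[t',t]$, and use the Arzel\`a--Ascoli theorem. This gives an $A$-Lipschitz path on $[t',t]$ that ends at $x$ and along which $X$ is constant. Let $\pi(x)$ be its starting point. Paths carrying different values of $X$ cannot meet, so they keep their order. If $X(x_1,t)=X(x_2,t)$, we separate the two paths by the path of an intermediate point with a different value.

(ii) For small $h>0$ let
\[
\varphi_h(x,t)=\min\big\{\varphi(x',t-h):\ |x'-x|\le Ah,\ X(x',t-h)=X(x,t)\big\}.
\]
This function is lower semicontinuous. Fix $t$ and take $\pi$ from (i) with $t'=t-h$. For almost every $y$ the set $\{X(\cdot,t)=y\}$ is locally finite, so $\pi$ is injective on it. Thus
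\[
\sum_{X(x,t)=y}\varphi_h(x,t)\le\sum_{X(x',t-h)=y}\varphi(x',t-h).
\]
We integrate in $y$ using the area formula, and then in $t$. This yields
\[
\iint|\p_xX|\,\frac{\varphi-\varphi_h}{h}\,dx\,dt\ge0.
\]
The quotient is bounded uniformly in $h$ and has bounded support. Consider a point where $X$ is differentiable and $\p_xX\ne0$. Every competitor in the definition of $\varphi_h$ satisfies $x'-x=h\,\p_tX/\p_xX+o(h)$. So the quotient tends to $\p_t\varphi-\p_x\varphi\,\p_tX/\p_xX$, and dominated convergence gives (ii).

(iii) Choose the paths in (i) periodically, so that $\pi(x+2)=\pi(x)+2$. Take points $x_0<\dots<x_n=x_0+2$ at which consecutive values of $X(\cdot,t)$ differ. Their images under $\pi$ are increasing, span one period, and carry the same values. Taking the supremum over such partitions proves (iii).
\end{proof}

\subsection{Characterization of entropy solutions}

\begin{prop}\label{prop:equiv}
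An admissible $\psi$ has the tracing property if and only if $s=\bs+\p_x\psi$ satisfies \eqref{entropy} for all $k\in[0,1]$. In that case one can take $A=1+\|f'\|_{L^\infty(0,1)}\|w\|_{L^\infty(\tau\le t\le T)}$.
\end{prop}

\begin{proof}
\emph{Step 1: entropy implies tracing.} Let $A$ be as stated, so that $|a_k|\le A-1$. Fix $k$, times $t_1<t_0$ in $[\tau,T]$, a point $x_0$, and a $k$-line on which $q_k\ne0$. Label the $k$-lines by their position $\zeta$ at time $t_1$, and let $\zeta_0$ be the label of the chosen line. Then $\zeta$ is a Lipschitz function of $(z,t)$ and $(\p_t+c_k\p_z)\zeta=0$ almost everywhere.

Let $I$ be a small compact interval centered at $\zeta_0$ on which $q_k\neq0$. Let $\eta\ge0$ be Lipschitz, and positive exactly on the interior of $I$. Choose $\Lambda$ larger than the maximum of $X_k(\cdot,\cdot,t_1)$ on $\{|x-x_0|\le A(t_0-t_1)\}\times I$. For $t\ge t_1$ set
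\[
\varphi=\big(A(t_0-t)-|x-x_0|\big)_+\,\eta(\zeta)\,(X_k-\Lambda)_+ .
\]
This function is nonnegative and Lipschitz, and it vanishes for $t$ near $t_1$. Extended by zero, it is an admissible test function in \eqref{entropy2}. Let $\mathcal T=\{t\ge t_1,\ |x-x_0|\le A(t_0-t)\}$. By \eqref{transport},
\[
0\le\iiint|s-k|\,(\p_t+c_k\p_z+a_k\p_x)\varphi\le-\iiint_{\mathcal T}|s-k|\,\eta(\zeta)\,(X_k-\Lambda)_+ .
\]
By \eqref{Xid}, it follows that $(X_k-\Lambda)_+\p_xX_k=0$ almost everywhere for $(x,t)\in\mathcal T$ and $\zeta\in I$. Using \eqref{transport} again, we see that in the coordinates $(x,\zeta,t)$ both the $x$- and the $t$-derivative of $(X_k-\Lambda)_+^2$ vanish there. This function is zero at $t=t_1$, so it is zero throughout. In particular $X_k\le\Lambda$ at the vertex of $\mathcal T$ on the line $\zeta_0$.

Shrinking $I$ to $\zeta_0$ gives the upper bound in the min-max form of \eqref{trace}. The lower bound follows in the same way with $(\Lambda-X_k)_+$.

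\emph{Step 2: tracing implies entropy.} Consider a point where $\psi$ and $\bs$ are differentiable. For $k\ne\bs$, letting $t'\to t$ in \eqref{trace} gives $|(\p_t+c_k\p_z)X_k|\le A|\p_xX_k|$. By \eqref{Xid} this reads
\[
|\p_t\psi+\p_z(c_k\psi)|\le A|s-k|.
\]
Letting $k\to s$ gives \eqref{HJ}. Hence \eqref{Ek} and \eqref{transport} hold almost everywhere.

For all but countably many $k$, the set $\{\bs=k\}$ has measure zero. Fix such a $k$ and a smooth test function $\varphi\ge0$ supported in $\{\tau<t<T\}$. Label the $k$-lines by their position $\zeta$ at time $\tau$, and denote by a tilde the composition with their flow. By \eqref{BL} and Lemma \ref{lemm:line}, this flow carries $|q_k(\zeta,\tau)|\,d\zeta$ to $|q_k(z,t)|\,dz$. Therefore \eqref{Xid} and \eqref{transport} give
\begin{multline*}
\iiint|s-k|\,(\p_t+c_k\p_z+a_k\p_x)\varphi\\
=\int|q_k(\zeta,\tau)|\iint\Big(|\p_x\tilde X_k|\,\p_t\tilde\varphi-\sgn(\p_x\tilde X_k)\,\p_t\tilde X_k\,\p_x\tilde\varphi\Big)\,dx\,dt\,d\zeta .
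\end{multline*}
The inner integral is nonnegative by Lemma \ref{lemm:1D}(ii). This proves \eqref{entropy} for a dense set of $k$, and the other values follow by continuity in $k$.
\end{proof}

\subsection{Comparison}

\begin{prop}[{\bf Comparison principle}]\label{prop:comp}
Let $\psi^1$ and $\psi^2$ be admissible for the same $\bs$, and let both have the tracing property. Then $\sup(\psi^1(t)-\psi^2(t))$ is nonincreasing for $t>0$.
\end{prop}

\begin{proof}
Fix $0<\tau<T$, a common constant $A$, and $\eps\in(0,1)$. Set
\[
D(t)=\sup_{x,y,z}\Phi(x,y,z,t),\qquad\Phi=\psi^1(x,z,t)-\psi^2(y,z,t)-\frac{(x-y)^2}{2\eps}.
\]
Taking $x=y=0$ shows that $D\ge0$. Let $\tau\le t-h<t\le T$. Given $(y,z)$, choose $x$ that maximizes $\Phi$, and put $d=x-y$. Since $-\bs\le\p_x\psi^1\le1-\bs$, maximality gives $\bs(z,t)+d/\eps\in[0,1]$. We may therefore pick $k\in[0,1]$ such that $q=q_k(z,t)$ satisfies
\[
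q\ne0,\qquad|q+d/\eps|\le h.
\]
Follow the $k$-line through $(z,t)$ back to $(z',t-h)$. By Lemma \ref{lemm:line}, $\theta=q/q_k(z',t-h)$ lies in $(0,1]$. The tracing property provides $x'$ and $y'$, within distance $Ah$ of $x$ and $y$, such that
\[
\psi^1(x,z,t)=\theta\psi^1(x',z',t-h)+q(x'-x),\qquad\psi^2(y,z,t)=\theta\psi^2(y',z',t-h)+q(y'-y).
\]
Let $d'=x'-y'$, so that $|d'-d|\le2Ah$. Then
\begin{align*}
\Phi(x,y,z,t)&\le\theta\Big(D(t-h)+\frac{d'^2}{2\eps}\Big)+q(d'-d)-\frac{d^2}{2\eps}\\
&\le D(t-h)+\frac{d'^2-2d(d'-d)-d^2}{2\eps}+2Ah^2\\
&\le D(t-h)+\frac{2A^2h^2}{\eps}+2Ah^2 .
\end{align*}
Hence $D(t)\le D(t-h)+C_\eps h^2$. Summing over a partition and letting $h\to0$ gives $D(T)\le D(\tau)$. Since $|\p_x\psi^1|\le1$, we conclude that
\[
\sup\big(\psi^1(T)-\psi^2(T)\big)\le D(T)\le D(\tau)\le\sup\big(\psi^1(\tau)-\psi^2(\tau)\big)+\frac\eps2 .
\]
It remains to let $\eps\to0$.
\end{proof}

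\section{Estimates for the regularized problem}\label{sec:reg}

We say that an average $r_0$ is \emph{regular with constant $H$} if it is nondecreasing and $H$-Lipschitz, and if on $\{0<r_0<1\}$ it is $C^2$ with $r_0(1-r_0)|r_0''|\le H$.

\begin{prop}\label{prop:reg}
In the channel, let $0\le s_0\le1$ have a uniformly continuous potential and an average that is regular with constant $H$. Then there is a global entropy solution, and
\begin{equation}\label{smoothing}
\|\p_z\psi(t)\|_{L^\infty}\le\frac{C(H,T)}{t}\qquad\text{for }0<t\le T.
\end{equation}
Moreover, let $\phi(x,z)$ be smooth and bounded with bounded derivatives. Suppose that $r_0$ is $L$-Lipschitz on the $\ell$-neighborhood of the projection of $\operatorname{supp}\phi$ onto the $z$-axis. Then
\begin{equation}\label{initial}
\|\psi(t)-\phi\|_{L^\infty}\le\|\psi_0-\phi\|_{L^\infty}+C(L,\phi)\,t\qquad\text{for }t\le\frac{\ell}{2\max_{[0,1]}|F'|}.
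\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: approximation.} Mollify the reflected datum $s_0$ at scale $1/n$. This mollifies $r_0$ and $\psi_0$, and the results $r_0^n$, $\psi^n_0$ converge uniformly.

We claim that $r_0^n$ is regular with a constant that depends only on $H$. If $\min(r_0,1-r_0)\le2H/n$ at $z$, then $r_0^n(1-r_0^n)\le3H/n$ and $|(r_0^n)''|\le CHn$ at $z$. Otherwise $r_0(1-r_0)$ is comparable to $r_0^n(1-r_0^n)(z)$ throughout the $1/n$-neighborhood of $z$, and the bound follows by averaging.

Let $\bs^n$ be the smooth solution of \eqref{BL} with datum $r_0^n$. It converges uniformly to $\bs$. By \eqref{derivs},
\begin{equation}\label{meann}
0\le\p_z\bs^n\le H,\qquad\bs^n(1-\bs^n)|\p_z^2\bs^n|\le C(H,T)\qquad\text{for }t\le T.
\end{equation}
Modify $f$ outside $\mathcal I$ so that it is smooth and constant near $\pm\infty$. Dropping the index $n$, we solve
\begin{equation}\label{visc}
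\p_t\psi+c(s,\bs)\,\p_z\psi+\p_2c(s,\bs)\,(\p_z\bs)\,\psi=\nu\Delta\psi,\qquad s=\bs+\p_x\psi,
\end{equation}
with datum $\psi_0^n$, where $\nu=\nu_n\to0$ will be chosen below. The nonlinearity is smooth and has linear growth in $(\psi,\na\psi)$. So Duhamel's formula gives a unique global smooth solution, with all derivatives bounded on bounded time intervals. By uniqueness it is odd and $2$-periodic in $x$.

\emph{Step 2: the saturation.} As long as $s\in\mathcal I$, differentiating \eqref{visc} in $x$ and using $c+(r-k)\p_2c=F'(r)$ gives
\[
\p_ts+c(s,\bs)\,\p_zs+f'(s)w\,\p_xs-\nu\Delta s=-\nu\p_z^2\bs .
\]
Let $N_n=\sup_{t\le n}\|\p_z^2\bs^n\|_{L^\infty}$ and $\delta_n=n\nu_nN_n$. Choose $\nu_n$ so small that $\delta_n\to0$ and $\delta_nN_n\le1$. For large $n$, the maximum principle and a continuity argument give
\[
-\delta_n\le s\le1+\delta_n\qquad\text{for }t\le n.
\]
Since $\psi$ vanishes on both walls, $|\psi|\le\min(\bs,1-\bs)+\delta_n$. Together with \eqref{meann}, this yields
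\begin{equation}\label{key}
|\psi|+|\psi\,\p_z^2\bs|\le C(H,T)\qquad\text{for }t\le T\le n.
\end{equation}

\emph{Step 3: the cross-flow.} Let $y=\p_z\psi$, so that $\p_zs=\p_z\bs+\p_xy$. Differentiating \eqref{visc} in $z$ gives $\mathcal Ly=R$, where
\begin{align*}
\mathcal L&=\p_t+c\,\p_z+\big(y\,\p_1c+\psi\,\p_z\bs\,\p_1\p_2c\big)\p_x-\nu\Delta,\\
R&=-(\p_1c+2\p_2c)(\p_z\bs)\,y-(\p_1\p_2c+\p_2^2c)(\p_z\bs)^2\psi-\p_2c\,(\p_z^2\bs)\,\psi .
\end{align*}
Here $c$ and its derivatives are evaluated at $(s,\bs)$. By \eqref{meann} and \eqref{key}, $|R|\le C(1+|y|)$. By Lemma \ref{lemm:alg}, $\p_1c\ge\kappa$ for a constant $\kappa>0$.

On the strip $0\le x\le1$ consider $Y=K(1+x)/t$. Where $y>Y$ we have $y\ge K/t$, and so
\[
\mathcal L(y-Y)\le C(1+|y|)+\frac{2K}{t^2}-(\kappa|y|-C)\frac Kt<0\qquad\text{for }t\le T,
\]
provided that $K=K(H,T)$ is large. Also $y<Y$ on the walls, where $y=0$, and for small $t$. The maximum principle gives $y\le Y$. The same computation with $-K(2-x)/t$ gives a lower bound. Hence $|y|\le2K/t$.

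\emph{Step 4: the initial layer.} Let $\beta=\p_2c\,\p_z\bs\ge0$. Then
\[
(\p_t+c\,\p_z+\beta-\nu\Delta)(\psi-\phi)=-c\,\p_z\phi-\beta\phi+\nu\Delta\phi .
\]
For $t$ in the range of \eqref{initial} and large $n$, \eqref{char} and \eqref{derivs} show that $\p_z\bs\le L$ on $\operatorname{supp}\phi$. So the right side is bounded by $C(L,\phi)$, and the maximum principle gives \eqref{initial} for the approximate solutions.

\emph{Step 5: the limit.} On $\{\tau\le t\le T\}$ the functions $\psi^n$ are uniformly Lipschitz in space, and $\p_t\psi^n-\nu_n\Delta\psi^n$ is uniformly bounded. By Duhamel's formula,
\[
|\psi^n(t)-\psi^n(t')|\le C\big(|t-t'|+\sqrt{\nu_n|t-t'|}\big).
\]
A subsequence therefore converges locally uniformly to an admissible $\psi$ that satisfies \eqref{smoothing} and \eqref{initial}. Using \eqref{initial} with $L=H$ and with $\phi$ a mollification of $\psi_0$, we see that $\psi(t)\to\psi_0$ uniformly as $t\to0$.

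By Proposition \ref{prop:equiv}, it remains to prove the tracing property. Let $A$ bound $|a_k^n|$ on $\{\tau\le t\le T\}$ for all $n$ and $k$. Fix $k$, $x_0$, times $t_1<t_0$ in $[\tau,T]$, and a $k$-line $Z$ of $\bs$ on which $q_k\ne0$. Choose $\varrho>0$ so that $q_k\ne0$ on the compact set
\[
\mathcal C=\big\{t_1\le t\le t_0,\ |x-x_0|\le A(t_0-t)+1,\ |z-Z(t)|\le\varrho\big\}.
\]
By \eqref{Xid} and \eqref{visc}, on $\mathcal C$ we have, again without the index $n$,
\begin{equation}\label{Xvisc}
(\p_t+c_k\p_z+a_k\p_x-\nu\Delta)X_k=\nu\Big(\frac{2\p_z\bs}{q_k}\,\p_zX_k+\frac{\psi\,\p_z^2\bs}{q_k^2}\Big)=O(\nu).
\end{equation}

Let $\Lambda$ be the maximum of the limit function $X_k(\cdot,Z(t_1),t_1)$ on $\{|x-x_0|\le A(t_0-t_1)\}$. Let $\lambda$ be a Lipschitz constant in $z$ for $c_k$. For $\delta>0$ set
\[
B=\Lambda+\delta(1+t-t_1)+K\big(|x-x_0|-A(t_0-t)\big)_+^3+Ke^{2\lambda t}(z-Z(t))^2 .
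\]
If $K$ is large, then $X_k<B$ on the parabolic boundary of $\mathcal C$. The same holds for $X_k^n$ when $n$ is large. Since $|a_k^n|\le A$ and $c_k^n\to c_k$ uniformly,
\[
(\p_t+c^n_k\p_z+a^n_k\p_x-\nu_n\Delta)(B-X_k^n)\ge\delta-o(1)>0\qquad\text{on }\mathcal C .
\]
Hence $X_k^n\le B$ on $\mathcal C$. Letting $n\to\infty$ and then $\delta\to0$ gives $X_k(x_0,Z(t_0),t_0)\le\Lambda$. The lower bound is proved in the same way.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
By \eqref{char}, entropy solutions whose data have the same average share the function $\bs$. Propositions \ref{prop:equiv} and \ref{prop:comp}, together with the uniform attainment of the data, give \eqref{comparison}. Uniqueness follows.

For existence, define $\bs$ by \eqref{char}. For $\tau\in(0,1)$ let $\zeta_\tau$ be the inverse of $\zeta\mapsto\zeta+\tau F'(r_0(\zeta))$. It is $1$-Lipschitz and $|\zeta_\tau(z)-z|\le C\tau$. The datum $s_0(x,\zeta_\tau(z))$ has average $\bs(\cdot,\tau)$, which is regular by \eqref{meanbound}. Its potential $\psi_0(x,\zeta_\tau(z))$ is uniformly continuous and tends uniformly to $\psi_0$ as $\tau\to0$. Let $\psi^\tau$ be the solution given by Proposition \ref{prop:reg} that starts from this datum at time $\tau$.

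Fix $t_0>0$ and let $\tau<t_0$. By uniqueness, for $t\ge t_0$ the function $\psi^\tau$ coincides with the solution of Proposition \ref{prop:reg} started from $\psi^\tau(t_0)$. The regularity constant of $\bs(\cdot,t_0)$ does not depend on $\tau$. So \eqref{smoothing} and \eqref{HJ} bound the Lipschitz norm of $\psi^\tau$ on $\{2t_0\le t\le T\}$ uniformly in $\tau$. By Proposition \ref{prop:equiv}, the tracing constants are uniform as well. Along a sequence $\tau\to0$, the functions $\psi^\tau$ converge locally uniformly to an admissible $\psi$ with the tracing property. Hence $s=\bs+\p_x\psi$ satisfies \eqref{entropy}.

It remains to check the initial condition. Recall that $|\psi_0|\le\min(r_0,1-r_0)$. Given $\delta>0$, we can therefore find a smooth $\phi$ with bounded derivatives such that $\|\psi_0-\phi\|_{L^\infty}\le\delta$ and $r_0(1-r_0)$ is bounded below by a positive constant on $\operatorname{supp}\phi$. By Assumption \ref{assu} and \eqref{derivs}, for small $\tau$ the functions $\bs(\cdot,\tau)$ are uniformly Lipschitz on a fixed neighborhood of this support. Applying \eqref{initial} to $\psi^\tau$ and letting $\tau\to0$ gives
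\[
\|\psi(t)-\psi_0\|_{L^\infty}\le2\delta+C_\phi\,t
\]
for small $t$. Thus $\psi(t)\to\psi_0$ uniformly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:decay}]
Let $r=r_0(\zeta)$ and $0<\tau<t$. For $k\in[0,1]\setminus\{r\}$, follow the $k$-line through $(z,t)$ back to $(z',\tau)$. We apply Lemma \ref{lemm:1D}(iii) to $X_k$ along this line. By \eqref{Xid} and the evenness of $s$,
\[
\int_0^1|s(x,z,t)-k|\,dx\le\frac{q_k(z,t)}{q_k(z',\tau)}\int_0^1|s(x,z',\tau)-k|\,dx .
\]
Since $|s-k|\le s(1-k)+k(1-s)$, the last integral is at most $\bs(1-k)+k(1-\bs)$, evaluated at $(z',\tau)$.

As $k\to r$, the $k$-line converges to the characteristic \eqref{char}, near which $\bs$ is $C^1$. Along the $k$-line we have $\dot q_k=-\p_2c(k,\bs)(\p_z\bs)\,q_k$. By Lemma \ref{lemm:alg} and \eqref{derivs},
\[
\frac{q_k(z,t)}{q_k(z',\tau)}\longrightarrow\exp\Big(-\frac12\int_\tau^t\frac{\omega(\zeta)}{1+\sigma\omega(\zeta)}\,d\sigma\Big)=\Big(\frac{1+\tau\omega(\zeta)}{1+t\omega(\zeta)}\Big)^{1/2}.
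\]
Letting $k\to r$ and then $\tau\to0$ proves \eqref{decay}.

For \eqref{attractor}, note that $s=\bs$ wherever $\bs\in\{0,1\}$. Elsewhere we integrate \eqref{decay} using $dz=(1+t\omega)\,d\zeta$. The Cauchy--Schwarz inequality gives
\[
\|s(t)-\bs(t)\|_{L^1}\le\frac12\int_{\{0<r_0<1\}}\sqrt{1+t\omega}\,d\zeta\le\frac12\sqrt{\ell^2+\ell t\,(F'(1)-F'(0))}.
\]
Finally, $\|\bs(t)-s_*(t)\|_{L^1}\le\ell$ by the $L^1$ contraction for \eqref{BL}, see \cite{Kr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:unconfined}]
Section \ref{sec:trace} applies with $\bs\equiv r$, and gives uniqueness and \eqref{comparison}. For existence we solve \eqref{visc} with odd mollified data. All terms that contain $\p_z\bs$ or $\p_z^2\bs$ vanish. The maximum principle, applied to \eqref{visc} and to the equations in Steps 2 and 3, gives
\[
0\le s\le1,\qquad\|\psi(t)\|_{L^\infty}\le\|\psi_0\|_{L^\infty},\qquad\|\p_z\psi(t)\|_{L^\infty}\le\|\p_z\psi_0\|_{L^\infty}.
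\]
Steps 4 and 5 of the proof of Proposition \ref{prop:reg} now apply without change.
\end{proof}

\appendix
\section{The limit from Darcy's law}\label{app}

Let $\mu_1=\mu_2=1$ and $U=0$. Consider the channel with horizontal permeability $\eps^{-2}$ and diffusivity $\nu>0$:
\begin{equation}\label{full}
\begin{gathered}
\p_ts+\dv\big(su+g(s)e_z\big)=\nu\Delta s,\qquad\dv u=0,\\
(\eps^2w,v)=-\na p-\big(\rho_1s+\rho_2(1-s)\big)e_z .
\end{gathered}
\end{equation}
We impose $w=\p_xs=0$ on the walls, and we take $u\in L^2$.

\begin{prop}
Let $s_0$ satisfy Assumption \ref{assu}. Assume that its even extension is smooth and that $s_0-r_0$ has compact support in $z$. Let $s^{\eps,\nu}$ be solutions of \eqref{full} with datum $s_0$ and values in $[0,1]$, such that $s^{\eps,\nu}-r_0\in C_tL^2\cap L^2_tH^1$ on bounded time intervals. For fixed $\nu$, the family $s^{\eps,\nu}$ is precompact in $L^2_{\rm loc}$. If $s^\nu$ is any limit point as $\eps\to0$, then as $\nu\to0$ its average and its potential converge locally uniformly to those of the solution in Theorem \ref{theo:main}.
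\end{prop}

\begin{proof}
Write $u=(-\p_z\Psi,\p_x\Psi)$ with $\Psi=0$ on the walls. Taking the curl of Darcy's law gives $\p_x^2\Psi+\eps^2\p_z^2\Psi=\gamma_0\p_x^2\psi$. In terms of sine series in $x$ and the Fourier transform in $z$,
\[
\widehat\Psi(j,\xi)=\gamma_0\,\frac{\pi^2j^2}{\pi^2j^2+\eps^2\xi^2}\,\widehat\psi(j,\xi).
\]
Hence $\|v\|_{L^2}\le C\|s-r_0\|_{L^2}$ and $\|w\|_{L^2}\le C\|\p_zs\|_{L^2}$, uniformly in $\eps$. Testing \eqref{full} with $s-r_0$ gives
\[
\frac{d}{dt}\|s-r_0\|_{L^2}^2+\nu\|\na s\|_{L^2}^2\le C_\nu\big(1+\|s-r_0\|^2_{L^2}\big).
\]
So $\na s$ and $u$ are bounded in $L^2_{t,x,z}$, and $\p_ts$ is bounded in $L^2_tH^{-1}$. The Aubin--Lions lemma gives the compactness. Along a convergent sequence, $\Psi\rightharpoonup\gamma_0\psi^\nu$ in $L^2_tH^1$. Thus $s^\nu$ solves the first equation of \eqref{full} with the velocity \eqref{TFE}.

As in Section \ref{sec:reform}, it follows that $\p_t\bs^\nu+\p_zF(\bs^\nu)=\nu\p_z^2\bs^\nu$, and that $\psi^\nu$ solves \eqref{visc} with $\bs=\bs^\nu$. We may regard the latter as a linear equation with bounded coefficients and smooth data. Parabolic regularity then shows that $\psi^\nu$ is smooth with bounded derivatives.

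Here $F''$ is a positive constant. The maximum principle, applied to the equations for $\p_z\bs^\nu$ and $\p_z^2\bs^\nu$, gives
\[
0\le\p_z\bs^\nu\le\|r_0'\|_{L^\infty},\qquad|\p_z^2\bs^\nu|\le\|r_0''\|_{L^\infty}.
\]
In particular $\bs^\nu\to\bs$ uniformly on bounded time intervals. Since $0\le s^\nu\le1$, the bound \eqref{key} holds. Steps 3 to 5 of the proof of Proposition \ref{prop:reg} now apply. The only change is that the diffusion of $\bs^\nu$ cancels the last term in \eqref{Xvisc}. Every limit point as $\nu\to0$ is therefore an entropy solution with datum $s_0$, and uniqueness completes the proof.
\end{proof}

\end{document}
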